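\documentclass[a4paper]{amsart}

\usepackage{enumerate, amsmath, amssymb, amsthm, a4wide, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbf{k}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\set}[2]{\left\{ #1 \;\middle|\; #2 \right\}}

\title{Decorated noncrossing arc diagrams and cuts of permutations}
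\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
V.~Pilaud proved that decorated noncrossing arc diagrams span a Hopf subalgebra of a Hopf algebra on decorated permutations.
We give a short proof of this theorem, based on a basis of the large algebra that contains a basis of each of these subalgebras.
In characteristic zero, the same argument shows that the hypothesis of the theorem is also necessary.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Many combinatorial Hopf algebras are obtained by summing permutations over equivalence classes inside the Hopf algebra of C.~Malvenuto and C.~Reutenauer~\cite{MR95}.
The model is the algebra of binary trees of J.-L.~Loday and M.~Ronco~\cite{LR98, HNT05}, where the equivalence is a lattice congruence of the weak order.
N.~Reading~\cite{Rea05} extended this example to suitable families of lattice congruences, with one congruence in each degree.
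Following the Cambrian and permutree algebras~\cite{CP17, PP18}, V.~Pilaud~\cite{Pil19} let the congruence depend on a decoration carried by the permutation.
His main theorem~\cite[Thm.~17]{Pil19} states that when this dependence is \emph{conservative}, the sums over congruence classes span a Hopf subalgebra~$\K\fD$ of the Hopf algebra~$\K\fP$ of decorated permutations.

The usual proof of such a statement expands the product and coproduct of class sums on permutations, and checks that the terms can be gathered into classes again.
This is the method of~\cite{CP17, Pil19}, and of the general criterion of F.~Hivert and J.~Nzeutchap for monoid congruences, as proved by J.-C.~Novelli and J.-Y.~Thibon in~\cite[Sect.~2]{NT14}.
In~\cite{Pil19}, it requires a presentation of the congruences by rewriting rules, and a case analysis to follow a rewriting step through a shuffle and through a deconcatenation.
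One must also compare multiplicities in the coproduct (see Remark~\ref{rem:multiplicities}).

The purpose of this note is to prove the theorem in a basis where there is nothing to gather.
We use the sums~$\E_x$ over upper intervals of the weak order, which do not depend on the congruences.
The proof consists of three observations:
\begin{enumerate}[(i)]
\item In the basis~$\E$, the product is a concatenation, and the coproduct is a sum of restrictions to \emph{cuts} and their complements (Proposition~\ref{prop:formulas}).
\item The space~$\K\fD$ is spanned by the~$\E_x$ with~$x$ minimal in its congruence class (Lemma~\ref{lem:basis}).
\item The arcs of such a restriction come from pieces of the original arcs (Lemma~\ref{lem:cuts}).
\end{enumerate}
Rewriting rules, case analysis and comparison of multiplicities all disappear.
Moreover, (i) gives the Hopf structure of~$\K\fP$ directly, so that we rely on no result of~\cite{Pil19} or~\cite{MR95}.
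The only external input is N.~Reading's description of a lattice congruence by arcs~\cite{Rea15}, which is already needed to define~$\K\fD$.

Without decorations, the first observation is classical.
The multiplicative basis~$\E$ goes back to G.~Duchamp, F.~Hivert and J.-Y.~Thibon~\cite{DHT02}, and is dual, up to conventions, to the monomial basis of M.~Aguiar and F.~Sottile~\cite{AS05}.
The formulas in~(i) express L.~Foissy's isomorphism between plane posets and permutations~\cite{Foi13}, which restricts the linear extension morphism of~\cite{MR11}.
The second observation is the Galois connection argument used for the Tamari lattice in~\cite{AS06}; see also~\cite{BGLPV21}, and the multiplicative bases of~\cite{HNT05, CP17, PP18}.
Finally, families closed under concatenation and \emph{all} restrictions are known to yield Hopf algebras, as for plane forests in~\cite{Foi13} and pattern avoiding permutations in the work of G.~Fl{\o}ystad~\cite{Flo23}.
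Minimal permutations are not closed under all restrictions (Example~\ref{exm:notHereditary}).
Our contribution is the third observation, which makes this approach work for all conservative families of congruences.

Section~\ref{sec:congruences} collects the background on arcs and congruences, and Section~\ref{sec:Hopf} contains the proof.
In Section~\ref{sec:applications}, we read the same formulas backwards to obtain a converse.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Arcs and lattice congruences}
\label{sec:congruences}

This section only fixes notation and recalls material from~\cite{Rea15}, in the conventions of~\cite{Pil19}.

\subsection{Permutations and arcs}

We write~$[n] = \{1, \dots, n\}$ and~${]a,b[} = \{a+1, \dots, b-1\}$, and see the permutations of~$\fS_n$ as words.
An \emph{inversion} of~$\sigma$ is a pair~$(b,a)$ of letters such that~$b > a$ and~$b$ appears before~$a$.
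The \emph{weak order}~$\le$ compares permutations by inclusion of their inversion sets.
It is a lattice.

An \emph{arc} on~$[n]$ is a quadruple~$(a,b,n,S)$ with~$1 \le a < b \le n$ and~$S \subseteq {]a,b[}$.
A \emph{descent} of~$\sigma \in \fS_n$ is a factorization~$\sigma = UbaV$, where~$b > a$ are letters and~$U, V$ are words.
Its arc is~$(a, b, n, U \cap {]a,b[})$, where~$U$ is identified with its set of letters.
We denote by~$\delta(\sigma)$ the set of arcs of all descents of~$\sigma$.

The arc~$(a,b,n,S)$ is drawn as a curve going rightwards from~$a$ to~$b$, above the points of~$S$ and below the other points of~${]a,b[}$.
A \emph{noncrossing arc diagram} is a set of arcs that can be drawn with disjoint interiors, no two of which have the same left endpoint or the same right endpoint.

\subsection{Arc ideals and minimal permutations}

A set~$\cI$ of arcs on~$[n]$ is an \emph{arc ideal} if ${(c,d,n,T) \in \cI}$ implies~$(a, b, n, T \cap {]a,b[}) \in \cI$ whenever~$c \le a < b \le d$.
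A \emph{lattice congruence} is an equivalence relation compatible with meets and joins.
Each of its classes has a minimum.

\begin{theorem}[{\cite[Thms.~3.1 \& 4.1, Coro.~4.5]{Rea15}}]
\label{thm:Reading}
The map~$\delta$ is a bijection from~$\fS_n$ to the noncrossing arc diagrams on~$[n]$.
For each arc ideal~$\cI$ on~$[n]$, there is a unique lattice congruence~$\equiv_\cI$ of the weak order for which the minima of the classes are the permutations~$\sigma$ with~$\delta(\sigma) \subseteq \cI$.
All lattice congruences of the weak order arise in this way.
\end{theorem}

Let~$\pi_\cI(\tau)$ be the minimum of the $\equiv_\cI$-class of~$\tau$.
This class is encoded by the noncrossing arc diagram~$\eta_\cI(\tau) = \delta(\pi_\cI(\tau)) \subseteq \cI$.

\subsection{Concatenation and restriction}

The \emph{concatenation} of~$\sigma \in \fS_m$ and~$\tau \in \fS_n$ is the permutation~$\sigma \backslash \tau = \sigma_1 \dots \sigma_m (\tau_1 + m) \dots (\tau_n + m)$.
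For an arc~$\alpha = (a,b,m,S)$, we set
\[
\alpha^{+n} = (a, b, m+n, S)
\qquad\text{and}\qquad
\alpha^{\to n} = (a+n, b+n, m+n, S^{\to n}),
\]
where~$S^{\to n} = \set{s+n}{s \in S}$.
These operations apply elementwise to sets of arcs.

Consider now a subset~$R = \{r_1 < \dots < r_q\}$ of~$[p]$, with complement~$\bar R$.
The \emph{restriction}~$\rho|_R \in \fS_q$ of~$\rho \in \fS_p$ is obtained by erasing the letters of~$\bar R$ and renaming each~$r_i$ to~$i$.
Similarly, an arc~$\alpha = (r_i, r_j, p, S)$ with both endpoints in~$R$ restricts to~$\alpha|_R = (i, j, q, \set{k}{r_k \in S})$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Hopf algebra structures from cuts}
\label{sec:Hopf}

We work over an arbitrary field~$\K$.
As in~\cite{Pil19}, a \emph{Hopf algebra} means a vector space with an associative product~$\cdot$ and a coassociative coproduct~$\triangle$ such that~$\triangle(f \cdot g) = \triangle f \cdot \triangle g$.
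Units, counits and antipodes are treated in Remark~\ref{rem:antipode}.

\subsection{Decorated permutations}

We start with the ambient algebra.

\begin{definition}[{\cite[Def.~9]{Pil19}}]
\label{def:decoration}
A \emph{decoration set} is a graded set~$\fX = \bigsqcup_{n \ge 0} \fX_n$ with a concatenation~$\cX\cY \in \fX_{m+n}$ and a selection~$\cX|_R \in \fX_{|R|}$, defined for~$\cX \in \fX_m$, $\cY \in \fX_n$ and~${R \subseteq [m]}$, such that
\begin{enumerate}[(i)]
\item the concatenation is associative,
\item $(\cX|_R)|_S = \cX|_{\{r_s \,\mid\, s \in S\}}$ for~$R = \{r_1 < \dots < r_q\} \subseteq [m]$ and~$S \subseteq [q]$,
\item $(\cX\cY)|_{R \cup S^{\to m}} = (\cX|_R)(\cY|_S)$ for~$R \subseteq [m]$ and~$S \subseteq [n]$.
\end{enumerate}
\end{definition}

Words, with concatenation and subwords, form a decoration set.
So do permutations, with~$\sigma \backslash \tau$ and~$\sigma|_R$.
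The rules~(i)--(iii) therefore hold as well for \emph{decorated permutations}, that is, for pairs~$(\sigma, \cX) \in \fS_n \times \fX_n$ with the operations
\[
(\sigma, \cX) \backslash (\tau, \cY) = (\sigma \backslash \tau, \cX\cY)
\qquad\text{and}\qquad
(\sigma, \cX)|_R = (\sigma|_R, \cX|_R).
\]
Let~$\K\fP$ be the graded vector space with a basis~$(\F_x)$ indexed by decorated permutations.
For~$\sigma \in \fS_m$, $\tau \in \fS_n$ and~$\rho \in \fS_p$, its product and coproduct are%
\footnote{Decorations are attached to values. The selected set~$\{\rho_1, \dots, \rho_k\}$ is printed as~$\rho^{-1}([k])$ in~\cite{Pil19}, but has to be read as here: otherwise coassociativity already fails for~$231$ decorated by a word with three distinct letters.}
\[
\F_{(\sigma, \cX)} \cdot \F_{(\tau, \cY)} = \sum_\omega \F_{(\omega, \cX\cY)}
\qquad\text{and}\qquad
\triangle \F_{(\rho, \cZ)} = \sum_{k = 0}^p \F_{(\rho, \cZ)|_{\{\rho_1, \dots, \rho_k\}}} \otimes \F_{(\rho, \cZ)|_{\{\rho_{k+1}, \dots, \rho_p\}}},
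\]
where~$\omega$ ranges over the permutations of~$\fS_{m+n}$ with~$\omega|_{[m]} = \sigma$ and~$\omega|_{[n]^{\to m}} = \tau$.

By unitriangularity, another basis of~$\K\fP$ is given by the elements
\[
\E_{(\sigma, \cX)} = \sum_{\tau \ge \sigma} \F_{(\tau, \cX)}.
\]

\begin{definition}
A \emph{cut} of~$\rho \in \fS_p$, or of~$(\rho, \cZ)$, is a subset~$R \subseteq [p]$ such that~$\rho$ has no inversion~$(b,a)$ with~$b \in \bar R$ and~$a \in R$.
\end{definition}

\begin{proposition}
\label{prop:formulas}
For any decorated permutations~$x$, $y$ and~$z$,
\[
\E_x \cdot \E_y = \E_{x \backslash y}
\qquad\text{and}\qquad
\triangle \E_z = \sum_{R \text{ cut of } z} \E_{z|_R} \otimes \E_{z|_{\bar R}}.
\]
\end{proposition}

\begin{proof}
Write~$x = (\sigma, \cX)$, $y = (\tau, \cY)$ and~$z = (\rho, \cZ)$, of sizes~$m$, $n$ and~$p$.
The product~$\E_x \cdot \E_y$ is the sum of the~$\F_{(\omega, \cX\cY)}$ with~$\omega|_{[m]} \ge \sigma$ and~$\omega|_{[n]^{\to m}} \ge \tau$.
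These two conditions say that~$\omega$ has all the inversions of~$\sigma \backslash \tau$.

For the coproduct, choosing~$\omega \in \fS_p$ and~$0 \le k \le p$ amounts to choosing freely the set ${R = \{\omega_1, \dots, \omega_k\}}$ and the two permutations~$\omega|_R$ and~$\omega|_{\bar R}$.
An inversion of~$\rho$ lies across~$R$ and~$\bar R$, inside~$R$, or inside~$\bar R$.
Accordingly,
\[
\omega \ge \rho \iff R \text{ is a cut of } \rho, \quad \omega|_R \ge \rho|_R \quad\text{and}\quad \omega|_{\bar R} \ge \rho|_{\bar R}.
\]
Summing~$\F_{(\omega|_R, \cZ|_R)} \otimes \F_{(\omega|_{\bar R}, \cZ|_{\bar R})}$ under these conditions gives the formula.
\end{proof}

\begin{example}
The cuts of~$231$ are~$\varnothing$, $\{2\}$, $\{3\}$, $\{2,3\}$ and~$\{1,2,3\}$.
If we decorate it by a three letter word~$uvw$, we get
\[
\triangle \E_{(231, uvw)} = 1 \otimes \E_{(231, uvw)} + \E_{(1, v)} \otimes \E_{(21, uw)} + \E_{(1, w)} \otimes \E_{(21, uv)} + \E_{(12, vw)} \otimes \E_{(1, u)} + \E_{(231, uvw)} \otimes 1.
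\]
\end{example}

\begin{corollary}[{\cite[Thm.~13]{Pil19}}]
The space~$\K\fP$ is a graded Hopf algebra.
\end{corollary}

\begin{proof}
We apply Proposition~\ref{prop:formulas} and the rules of Definition~\ref{def:decoration}.
Associativity is~(i).
By~(ii), both iterated coproducts of~$\E_z$ are the sum of~$\E_{z|_A} \otimes \E_{z|_B} \otimes \E_{z|_C}$ over all decompositions~$[p] = A \sqcup B \sqcup C$ where~$A$ and~$A \cup B$ are cuts of~$z$.
Finally, the cuts of~$x \backslash y$ are the sets~$R \cup S^{\to m}$ where~$R$ is a cut of~$x$ and~$S$ is a cut of~$y$, so that~(iii) gives~$\triangle \E_{x \backslash y} = \triangle \E_x \cdot \triangle \E_y$.
\end{proof}

\subsection{Decorated noncrossing arc diagrams}

Let~$\Psi$ be any map that sends each decoration ${\cX \in \fX_n}$ to an arc ideal~$\Psi(\cX)$ on~$[n]$.
A \emph{decorated noncrossing arc diagram} is a pair~$(\cD, \cX)$, where~$\cD \subseteq \Psi(\cX)$ is a noncrossing arc diagram.
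Let~$\K\fD$ be the subspace of~$\K\fP$ spanned by the corresponding class sums
\[
\PP_{(\cD, \cX)} = \sum_{\eta_{\Psi(\cX)}(\tau) = \cD} \F_{(\tau, \cX)}.
\]
In view of Theorem~\ref{thm:Reading}, we call a decorated permutation~$(\sigma, \cX)$ \emph{minimal} if~$\delta(\sigma) \subseteq \Psi(\cX)$.

\begin{lemma}
\label{lem:basis}
The elements~$\E_x$ with~$x$ minimal form a basis of~$\K\fD$.
\end{lemma}

\begin{proof}
Let~$(\sigma, \cX)$ be minimal, and drop the index~$\Psi(\cX)$ from~$\equiv$ and~$\pi$.
If~$\tau \ge \sigma$, then ${\sigma \wedge \pi(\tau) \equiv \sigma \wedge \tau = \sigma}$, so that~$\pi(\tau) \ge \sigma$ by minimality of~$\sigma$.
The converse holds since~$\tau \ge \pi(\tau)$.
Hence
\[
\E_{(\sigma, \cX)} = \sum_{\substack{\mu \ge \sigma \\ (\mu, \cX) \text{ minimal}}} \PP_{(\delta(\mu), \cX)},
\]
which is a unitriangular change of basis of~$\K\fD$.
\end{proof}

It remains to see what happens to the arcs of a permutation when we cut it.

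\begin{lemma}
\label{lem:cuts}
Let~$\rho \in \fS_p$, let~$\cI$ be an arc ideal containing~$\delta(\rho)$, and assume that~$R$ or~$\bar R$ is a cut of~$\rho$.
Then every arc of~$\delta(\rho|_R)$ is of the form~$\alpha|_R$ with~$\alpha \in \cI$.
\end{lemma}

\begin{proof}
A descent of~$\rho|_R$ comes from a factorization~$\rho = UbWaV$, where~$b > a$ are in~$R$ and all letters of~$W$ are in~$\bar R$.
Its arc is~$\alpha|_R$ for~$\alpha = (a, b, p, U \cap {]a,b[})$.

No letter~$w$ of~$W$ lies in~${]a,b[}$, since the inversion~$(b,w)$ would prevent~$\bar R$ from being a cut, and the inversion~$(w,a)$ would prevent~$R$ from being a cut.
The word~$bWa$ must therefore jump from a letter~$d \ge b$ directly to a letter~$c \le a$.
This is a descent of~$\rho$, and its arc~$(c,d,p,T) \in \cI$ satisfies~$T \cap {]a,b[} = U \cap {]a,b[}$.
As~$\cI$ is an arc ideal, $\alpha \in \cI$.
\end{proof}

We can now state the hypothesis of V.~Pilaud's theorem and conclude.

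\begin{definition}[{\cite[Def.~15]{Pil19}}]
\label{def:conservative}
The map~$\Psi$ is \emph{conservative} if
\begin{enumerate}[(i)]
\item $\Psi(\cX)^{+n} \cup \Psi(\cY)^{\to m} \subseteq \Psi(\cX\cY)$ for all~$\cX \in \fX_m$ and~$\cY \in \fX_n$,
\item $\alpha|_R \in \Psi(\cZ|_R)$ for all~$\cZ \in \fX_p$, all~$\alpha \in \Psi(\cZ)$ and all~$R \subseteq [p]$ containing both endpoints of~$\alpha$.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Thm.~17]{Pil19}}]
\label{thm:main}
If~$\Psi$ is conservative, then~$\K\fD$ is a Hopf subalgebra of~$\K\fP$.
\end{theorem}

\begin{proof}
If~$x = (\sigma, \cX)$ and~$y = (\tau, \cY)$ are minimal, of sizes~$m$ and~$n$, then~$x \backslash y$ is minimal by Definition~\ref{def:conservative}\,(i), since~$\delta(\sigma \backslash \tau) = \delta(\sigma)^{+n} \cup \delta(\tau)^{\to m}$.
If~$z$ is minimal and~$R$ is a cut of~$z$, then~$z|_R$ and~$z|_{\bar R}$ are minimal by Lemma~\ref{lem:cuts} and Definition~\ref{def:conservative}\,(ii).
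By Proposition~\ref{prop:formulas} and Lemma~\ref{lem:basis}, we get~$\K\fD \cdot \K\fD \subseteq \K\fD$ and~$\triangle(\K\fD) \subseteq \K\fD \otimes \K\fD$.
\end{proof}

\subsection{Comments on the proof}

We first check that cuts are really needed in Lemma~\ref{lem:cuts}.

\begin{example}
\label{exm:notHereditary}
Take a single decoration in each degree, and let~$\Psi$ retain the arcs~$(a,b,n,S)$ with~$S = \varnothing$ or~$S = {]a,b[}$.
This map is conservative.
The permutation~$25314$ is minimal, with arcs~$(3,5,5,\varnothing)$ and~$(1,3,5,\{2\})$.
Its restriction to~$\{1,2,4,5\}$ is~$2413$, which has the arc~$(1,4,4,\{2\})$ and is not minimal.
\end{example}

\begin{remark}
\label{rem:multiplicities}
The argument of~\cite{Pil19} treats~$\triangle \PP_{(\cD, \cZ)}$ as multiplicity-free in the basis~$\F \otimes \F$, which is not always the case.
With a single decoration in each degree and the ideals formed by the arcs~$(a, a+1, n, \varnothing)$, the coproduct of the class~$\{1324, 1342, 3124, 3142, 3412\}$ contains~$\F_{12} \otimes \F_{12}$ twice.
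That argument can be completed by matching the terms bijectively, as in~\cite[Sect.~2]{NT14}.
The question does not arise here, because each individual term of~$\triangle \E_z$ lies in~$\K\fD \otimes \K\fD$.
\end{remark}

\begin{remark}
\label{rem:antipode}
Definition~\ref{def:decoration} does not guarantee that~$\K\fP$ has a unit, a counit or an antipode.
When it does, $\K\fD$ inherits them for general reasons, since both spaces have the same degree~$0$ component.
This is clear for the unit~$1$ and the counit~$\varepsilon$.
For the antipode~$s$, we recall the standard argument, due to M.~Takeuchi.
Let~$t : \K\fD \to \K\fD$ be~$s$ followed by the projection to degree~$0$.
In the convolution algebra~$(\mathrm{End}(\K\fD), *)$, the map~$\nu = 1\varepsilon - \Id * t$ vanishes in degree~$0$, so that~$\nu^{*k}$ vanishes in all degrees less than~$k$.
Thus~$t * \sum_{k \ge 0} \nu^{*k}$ is a right convolution inverse of the inclusion~$\K\fD \to \K\fP$, with values in~$\K\fD$.
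It equals the restriction of~$s$, which is a left inverse.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Applications}
\label{sec:applications}

Proposition~\ref{prop:formulas} and Lemma~\ref{lem:basis} provide a multiplicative basis and an explicit coproduct for every algebra covered by Theorem~\ref{thm:main}.
We close with two further consequences.

\subsection{Conservativity is necessary}

The coefficients in Proposition~\ref{prop:formulas} are nonnegative integers, so no cancellation occurs in characteristic zero.

\begin{proposition}
\label{prop:converse}
If~$\K$ has characteristic zero and~$\K\fD$ is a Hopf subalgebra of~$\K\fP$, then~$\Psi$ is conservative.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:basis} holds for any~$\Psi$.
With Proposition~\ref{prop:formulas}, it shows that minimality is preserved by concatenation, and by restriction to a cut or to the complement of a cut.

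Consider~$\cZ \in \fX_p$ and~$\alpha = (a,b,p,S) \in \Psi(\cZ)$.
Let~$\lambda \in \fS_p$ list~$[a-1] \cup S \cup \{b\}$ increasingly, and then the remaining letters increasingly.
Then~$\delta(\lambda) = \{\alpha\}$, so that~$z = (\lambda, \cZ)$ is minimal.
Concatenating~$z$ on either side with a decorated identity permutation gives Definition~\ref{def:conservative}\,(i).

Now let~$R \subseteq [p]$ contain~$a$ and~$b$.
In any inversion of~$\lambda$, the larger letter is in~$S \cup \{b\}$ and the smaller letter is not in~$S$.
Hence~$R \cup S$ is a cut of~$z$, and~$S \smallsetminus R$ becomes a cut of~$z|_{R \cup S}$ after renaming.
Restricting to the first cut and then to the complement of the second, we obtain that~$z|_R$ is minimal.
Since~$\alpha|_R \in \delta(\lambda|_R)$, this gives Definition~\ref{def:conservative}\,(ii).
\end{proof}

\subsection{Families of congruences}

With a single decoration in each degree, $\K\fP$ is the algebra of~\cite{MR95}.
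Theorem~\ref{thm:main} and Proposition~\ref{prop:converse} then specialize to the following statement.
Its sufficiency part is~\cite[Coro.~21]{Pil19}, and is essentially due to N.~Reading~\cite[Thms.~1.2 \& 1.3]{Rea05}.

\begin{corollary}
Assume that~$\K$ has characteristic zero, and fix an arc ideal~$\cI_n$ on~$[n]$ for each~${n \ge 0}$.
The class sums of the congruences~$\equiv_{\cI_n}$ span a Hopf subalgebra of the Malvenuto--Reutenauer algebra if and only if~$\bigsqcup_{n \ge 0} \cI_n$ is closed under all operations~$\alpha \mapsto \alpha^{+m}$, $\alpha \mapsto \alpha^{\to m}$ and~$\alpha \mapsto \alpha|_R$.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
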